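\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathrm{Stat}}
\newcommand{\Ad}{\mathrm{Adapt}}

\title{Seeding Undirected Networks:\\ Can More Seeds Make Up for Missing Feedback?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A planner can choose her seeds in advance, or choose them one at a time and watch each cascade. The worst-case ratio between the two optimal payoffs is the adaptivity gap. It is at least $1+\varphi\approx2.618$ on directed networks, where $\varphi$ is the golden ratio, and at most 2 on forests. It has been open whether undirected networks also have a smaller gap than $1+\varphi$. I show that they do not, even if all links have the same transmission probability. More generally, a planner who commits in advance to $t$ times as many seeds cannot guarantee more than the fraction $\rho$ of the adaptive payoff, where $\rho=t(1-\rho)^2$. Coming within $\epsilon$ of that payoff can therefore take $(1-\epsilon)/\epsilon^2$ times as many seeds. This multiple is tight up to a factor of two for large communities arranged in a forest.

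\medskip
\noindent\emph{Keywords:} influence maximisation, adaptivity gap, random networks, diffusion
\end{abstract}

\newpage
Campaigns that rely on word of mouth start from a few people, called seeds. Choosing them sequentially lets the campaign react to what has already happened, but it is slow and requires monitoring. It is therefore useful to know how much is lost by committing to all seeds at once.

Consider a firm that hands out free samples. If it watches the product spread, it can skip the groups where the product has caught on, and the groups whose route to the rest of the market has already failed. A firm that cannot watch will waste samples on both. It could respond by handing out more samples. It might also hope that the loss is small when links are reciprocal, as friendships are, since reciprocity is known to make the static problem easier to approximate.

Does reciprocity limit the value of feedback? How many additional seeds does it take to replace feedback?

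I study these questions in the independent cascade model with full-adoption feedback. The first result is that the adaptivity gap of undirected networks is at least $1+\varphi\approx 2.618$. To my knowledge, no lower bound above $e/(e-1)\approx1.582$ was known for them. The result reaches the best lower bound for directed networks. It also shows that the upper bound of 2 for undirected forests does not extend to all undirected networks.

The second result gives the static planner $t$ times the adaptive budget. With twice as many seeds, she may get only half of the adaptive payoff. To be sure of 90\% of it, she needs at least 90 times as many. In general, the multiple grows at least quadratically in the inverse of the tolerated loss. This bound appears to be new for directed networks as well.

Both results use networks made of communities in which the product only just goes viral. A seed matters only if it lands on the giant component of its community. The size of that component thus acts as a price for reaching the community, and suitable prices make a chosen static plan optimal. The third result is that the quadratic rate is exact whenever the communities are arranged in a forest.

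I do not determine the exact gap of undirected networks, and I prove no upper bound for arbitrary networks.

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:analysis} gives the lemmas behind the results in Section~\ref{sec:results}. Section~\ref{sec:ext} treats restricted networks and Section~\ref{sec:con} concludes. All proofs are in the appendix.

\section{Literature Review}\label{sec:lit}

The paper belongs to the literature on adaptive influence maximisation. \citet{KKT} formulate the static problem, and \citet{GK} introduce full-adoption feedback. For submodular objectives with independent outcomes, \citet{AN} show that the adaptivity gap is $e/(e-1)$. Their theorem does not cover cascades, which share links. \citet{CP} prove a lower bound of $e/(e-1)$ on directed paths and constant upper bounds on arborescences. \citet{DPV} prove an upper bound of $\lceil n^{1/3}\rceil$ on networks with $n$ nodes.

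The closest work is \citet{AH}. With $k$ seeds, they bound the gap by $5\sqrt{k}$ on undirected networks, by $O(\log n/\log\log n)$ on directed networks, and by 2 on forests. They also prove the lower bound $1+\varphi$ on directed acyclic networks, through a reduction that compares a policy with independent sampling from its seeding probabilities. The constant and the idea of such a reduction are theirs. I give a reduction that uses only undirected links, and a self-contained calculation that yields their constant as the point $t=1$ of a whole curve.

A second strand asks what reciprocity changes. \citet{KL} show that greedy static seeding beats the ratio $1-1/e$ on undirected networks, which it cannot do on directed ones. By contrast, reciprocity does nothing to reduce the largest known value of feedback.

Measuring an advantage by the extra resources that offset it goes back at least to \citet{BK}. \citet{AMS} take this approach to network data, and find that in several diffusion models a few more random seeds can replace it. My bounds say that feedback can be far more expensive to replace.

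Finally, I use two familiar ideas from probability. The first is that a few seeds in a large random network matter only through its giant component; see \citet{AMS} and \citet[Lemmas 2 and 3]{Z}. The second is to condition on the leftmost node that percolation reaches in a tree, as in the capacity estimates of \citet{L} and \citet{BPP}.

\section{Model}\label{sec:model}

\subsection{Network and Seeding}
A network $G$ is a finite undirected graph in which each link $e$ is open independently with a known probability $p_e$. A \emph{cluster} is a connected component of the open links. Seeding a node activates its cluster. Each node has a non-negative weight, and the planner's payoff is the expected total weight of active nodes. A network is \emph{unweighted} if all weights equal 1.

A static planner chooses a set of at most $k$ seeds. Her optimal payoff is $\St(G,k)$, where $k$ need not be an integer.

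An adaptive planner follows a possibly randomised \emph{policy}. It seeds inactive nodes one at a time and observes the cluster of each seed. Her optimal payoff from at most $k$ seeds is $\Ad(G,k)$. After any history, the links between active and inactive nodes are closed. The links among inactive nodes are still independent, with their original probabilities.

\begin{definition}
The adaptivity gap of a class of networks is the supremum of $\Ad(G,k)/\St(G,k)$ over networks $G$ in the class and integers $k\ge1$.
\end{definition}

\subsection{Community networks}
Let $H$ be a network with link probabilities $p_{yz}\in(0,1)$ and weights $w_z$, not all zero. Give each node $z$ a number $\theta_z\in(0,1)$. I call these data a \emph{blueprint}.

For large $n$, the community network $G_n$ replaces each node $z$ of $H$ by a community of $n$ nodes, each of weight $w_z$. Any two nodes of community $z$ are joined by a link of probability $\lambda_z/n$. If $yz$ is a link of $H$, every node of community $y$ is joined to every node of community $z$ by a \emph{cross link} of probability $b_{yz}/n^2$. Here
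\[
\lambda_z=\frac{-\ln(1-\theta_z)}{\theta_z}>1,\qquad b_{yz}=\frac{-\ln(1-p_{yz})}{\theta_y\theta_z}.
\]
If $H$ is a forest, I call $(G_n)$ a \emph{community forest}. The networks $G_n$ themselves have many cycles.

\subsection{Discussion of Setup}
\textbf{Budgets:} Every seed costs one unit. The adaptive planner must respect her budget in every realisation.

\textbf{Weights:} These are only a convenience. Section~\ref{sec:ext} removes them from the lower bounds.

\textbf{Feedback:} The planner could also be shown the states of all links that touch active nodes. This reveals nothing about the other links, so the results are unchanged.

\section{Analysis of the Network and the Planner's Payoff}\label{sec:analysis}

I first describe what a fixed number of seeds can do in a large community network. Call a component of the open links inside one community a \emph{piece}. Let $L_z$, the \emph{giant}, be the largest piece of community $z$, with ties broken uniformly at random.

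\begin{thm}[\citealp{ER}]\label{thm:ER}
Fix $\lambda>1$, and let $\theta\in(0,1)$ solve $1-\theta=e^{-\lambda\theta}$. In the random graph with $n$ nodes and link probability $\lambda/n$, the size of the largest component divided by $n$ converges in probability to $\theta$. With probability tending to 1, all other components have $O(\log n)$ nodes.
\end{thm}

The choice of $\lambda_z$ makes the giant cover a fraction $\theta_z$ of its community. Fix an integer $K$ and call the first $K$ nodes of each community its \emph{test nodes}. Say that two giants \emph{touch} if an open cross link joins them.

\begin{lemma}\label{lem:limit}
Fix a blueprint and $K$. With probability tending to 1 as $n\to\infty$:
\begin{enumerate}
\item every cluster has at most $3\sqrt n\ln n$ nodes outside the giants;
\item the cluster of a test node outside the giants is its own piece;
\item two giants lie in one cluster if and only if a chain of touching giants joins them.
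\end{enumerate}
The indicators that $L_y$ touches $L_z$, for links $yz$ of $H$, and that a given test node of community $z$ lies in $L_z$, converge jointly in distribution to independent Bernoulli variables with means $p_{yz}$ and $\theta_z$.
\end{lemma}

Intuitively, the giants behave like the nodes of $H$, except that an attempt to seed $z$ succeeds only with probability $\theta_z$.

For a node $o$ of $H$, let $R_o$ be its cluster in $H$. For a vector $s\ge0$, define
\[
N_o(s)=\E\Big[1-\exp\Big(-\sum_{z\in R_o}s_z\Big)\Big].
\]
This is the probability that $o$ becomes active when each $z$ is seeded independently with probability $1-e^{-s_z}$. It is concave in $s$.

Suppose a static planner puts a fixed number $m_z$ of seeds in each community $z$. By symmetry we may take them to be test nodes. Lemma~\ref{lem:limit} and bounded convergence then give
\begin{equation}\label{eq:static}
\frac{\E[\text{number of active nodes in community }o]}{\theta_on}\ \longrightarrow\ \E\Big[1-\prod_{z\in R_o}(1-\theta_z)^{m_z}\Big]=N_o(s),
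\end{equation}
where $s_z=-m_z\ln(1-\theta_z)$.

The next lemma converts any policy that beats independent seeding into a network where it beats every static plan.

\begin{lemma}\label{lem:transfer}
Let $H$ be a connected network with link probabilities in $(0,1)$. Suppose a policy on $H$, with no budget limit, seeds each node $z$ with probability $x_z$ and activates the node $o$ with probability $a>0$. For every $t\ge1$ and $\eta>0$, there are a blueprint made of disjoint copies of $H$ and an integer $k$ such that
\[
\limsup_{n\to\infty}\frac{\St(G_n,tk)}{\Ad(G_n,k)}\le\frac{N_o(tx)}{a}+\eta .
\]
\end{lemma}

The idea is that one unit of $s_z$ costs about $1/\theta_z$ seeds. I make these costs proportional to the gradient of $N_o$ at $tx$. By concavity, $tx$ is then the best static plan at its own cost. The adaptive planner repeats her attempts until one succeeds, which costs $1/\theta_z$ seeds on average. Taking many copies turns this average into a hard budget.

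It remains to find a policy that independent seeding imitates badly. Let $\rho(t)\in(0,1)$ be the solution of $\rho=t(1-\rho)^2$, that is,
\[
\rho(t)=1-\frac{2}{1+\sqrt{1+4t}}.
\]

\begin{lemma}\label{lem:tree}
For every $t\ge1$ and $\eta>0$, there is a finite binary tree with root $o$ and all link probabilities $1/2$, together with a policy on it, such that $a>0$ and $N_o(tx)/a\le\rho(t)+\eta$.
\end{lemma}

The policy works from the leaves towards the root and stops at a fixed depth. It seeds a node only if the whole route to the root is still untried. It therefore reaches the root whenever the root's cluster extends to that depth. Independent seeding tends to hit the deep clusters several times and to miss the shallow ones.

The last lemma limits what any policy can achieve in a community network.

\begin{lemma}\label{lem:cut}
Fix a blueprint and $k$, and take a policy with at most $k$ seeds on each $G_n$. Suppose that, along a subsequence, the expected number of seeds in each community $z$ converges to $m_z$, and the expected number of active nodes in community $o$ divided by $\theta_on$ converges to $a_o$. Then, for every set $T$ of nodes of $H$,
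\[
a_o\le \Pr(R_o\cap T\ne\emptyset)+\sum_{z\notin T}\theta_zm_z\Pr(z\in R_o).
\]
\end{lemma}

In words, we grant the planner all the giants in $T$, and value each of her other seeds as if it were her first.

\section{Results}\label{sec:results}

\subsection{Equal budgets}

\begin{proposition}\label{prop:gap}
Feedback can multiply the planner's payoff by more than 2.6 even when all links are reciprocal.\\
Formally, the adaptivity gap of unweighted undirected networks is at least $1+\varphi=(3+\sqrt5)/2$.
\end{proposition}

The tree in Lemma~\ref{lem:tree} cannot give this result by itself, since forests have a gap of at most 2. On that tree a static planner would simply seed the root. In the community network, the shortcut is priced so that it offers her no gain.

\subsection{Additional seeds}

\begin{proposition}\label{prop:curve}
The static planner's loss can fall as slowly as the inverse square root of her budget.\\
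Formally, for every $t\ge1$ and $\eta>0$, there are an unweighted undirected network $G$ and an integer $k$ such that
\[
\St(G,tk)\le(\rho(t)+\eta)\,\Ad(G,k).
\]
There are also a community forest $(G_n)$ and an integer $k$ for which this inequality holds for all large $n$.
\end{proposition}

For example, $\rho(1)=1/(1+\varphi)$, $\rho(2)=1/2$ and $\rho(90)=9/10$.

I sketch where the formula comes from. In the binary tree, the root's cluster reaches depth $j$ with probability about $4/j$. Measure depth by $\tau=j/4$, and let the policy stop at depth $\tau_0$. It succeeds with probability $1/\tau_0$, and its seeds at depths between $\tau$ and $\tau+d\tau$ contribute $d\tau/\tau^2$ to this probability.

Now let $y(\tau)$ be the probability that independent seeding reaches a given node at depth $\tau$ from its own subtree. Moving towards the root, $y$ grows through new seeds and shrinks through overlap:
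\[
-y'(\tau)=\frac{t}{\tau^2}\mathbf 1\{\tau\ge\tau_0\}-y(\tau)^2 .
\]
For $\tau\ge\tau_0$ this gives $y=\kappa/\tau$, where $\kappa^2+\kappa=t$. Between $\tau_0$ and the root, $1/y$ rises by $\tau_0$. The ratio of the two success probabilities is therefore $\kappa/(1+\kappa)=\rho(t)$. The appendix carries out the exact discrete calculation.

\subsection{Community forests}

\begin{proposition}\label{prop:upper}
In a community forest, a quadratic increase in the budget is enough.\\
Formally, let $\epsilon\in(0,1)$ and let $t\ge2(1-\epsilon)/\epsilon^2$ be an integer. For every community forest and every integer $k\ge1$,
\[
\liminf_{n\to\infty}\frac{\St(G_n,tk)}{\Ad(G_n,k)}\ge1-\epsilon .
\]
\end{proposition}

The proof credits each success of independent seeding to the last seed, in depth-first order, that reaches the target. Seeds that receive much credit are being used efficiently. If instead the target's cluster contains a node that receives little credit, then independent seeding is very likely to succeed anyway.

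\begin{cor}\label{cor:tight}
Let $\epsilon\in(0,1/2]$, and let $t^*(\epsilon)$ be the least positive integer $t$ for which the conclusion of Proposition~\ref{prop:upper} holds for all community forests and all $k$. Then
\[
\frac{1-\epsilon}{\epsilon^2}\le t^*(\epsilon)\le\Big\lceil\frac{2(1-\epsilon)}{\epsilon^2}\Big\rceil .
\]
\end{cor}

\section{Extensions}\label{sec:ext}

\paragraph{Equal probabilities and small degrees:}
Community networks have weights, large degrees and very unequal link probabilities. The lower bounds do not depend on any one of these features.

\begin{lemma}\label{lem:normal}
Let $G$ have link probabilities in $(0,1)$ and weights in $\{0,1\}$, not all zero. Fix $k$, $t$, $\eta>0$ and $p\in(0,1)$. There is an unweighted undirected network $G'$ with
\[
\frac{\St(G',tk)}{\Ad(G',k)}\le\frac{\St(G,tk)}{\Ad(G,k)}+\eta .
\]
We can require either that every link of $G'$ has probability $p$, or that $G'$ has maximum degree three.
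\end{lemma}

Hence Proposition~\ref{prop:gap} and the first part of Proposition~\ref{prop:curve} hold under either restriction.

\paragraph{Coarse feedback:}
The policy in Lemma~\ref{lem:transfer} needs to know only which communities have had a large outbreak. The lower bounds therefore survive when the planner cannot track individuals.

\section{Conclusion}\label{sec:con}

Reciprocal links do not make feedback dispensable. Their adaptivity gap is at least $1+\varphi$, and coming within $\epsilon$ of the adaptive payoff can require of order $\epsilon^{-2}$ times as many seeds. For community forests this order is exact.

The mechanism is that communities close to the viral threshold are expensive to reach. This can force a static planner to rely on long routes, whose failures only an adaptive planner sees. Whether the static planner can guarantee the fraction $\rho(t)$ on every network remains open.

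\appendix
\section{Appendix: Proofs}

\subsection{Proof of main results}

\begin{proof}[Proof of Propositions \ref{prop:gap} and \ref{prop:curve}]
Apply Lemma~\ref{lem:transfer} to the tree and policy of Lemma~\ref{lem:tree}, with error $\eta/4$ in each. This gives a community forest with weights in $\{0,1\}$, and an integer $k$, such that
\[
\St(G_n,tk)\le(\rho(t)+3\eta/4)\,\Ad(G_n,k)
\]
for all large $n$. Applying Lemma~\ref{lem:normal} to one such $G_n$, again with error $\eta/4$, proves Proposition~\ref{prop:curve}. Proposition~\ref{prop:gap} is the case $t=1$, since $1/\rho(1)=(3+\sqrt5)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take an optimal policy on each $G_n$. Pass to a subsequence that attains the lower limit and along which all the limits $m_z$ and $a_o$ in Lemma~\ref{lem:cut} exist. Then $\sum_zm_z\le k$ and
\[
\Ad(G_n,k)/n\to\sum_ow_o\theta_oa_o .
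\]
This limit is positive, by \eqref{eq:static} applied to a single seed. Put $x_z=\theta_zm_z$.

Let the static planner make $tk$ independent draws. Each draw places a new seed in community $z$ with probability $m_z/k$, and places none with the remaining probability. Averaging the limit in \eqref{eq:static} over the draws gives
\[
\E\Big[1-\Big(1-\frac1k\sum_{z\in R_o}x_z\Big)^{tk}\Big]\ge N_o(tx).
\]
Hence $\liminf\St(G_n,tk)/n\ge\sum_ow_o\theta_oN_o(tx)$. It is enough to show that $N_o(tx)\ge(1-\epsilon)a_o$ for each $o$.

Fix $o$, and write $N=N_o(tx)$, $a=a_o$ and $R=R_o$. Only the tree of $H$ containing $o$ matters. Root it at $o$ and list its nodes in depth-first preorder. Mark each node $z$ independently with probability $1-e^{-tx_z}$, so that $N$ is the probability that $R$ contains a marked node. Define
\[
r_z=\Pr(\text{no node of $R$ at or after $z$ in the list is marked}\mid z\in R).
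\]
Given $z\in R$, the last marked node of $R$ is $z$ with probability $(e^{tx_z}-1)r_z\ge tx_zr_z$. Therefore
\begin{equation}\label{eq:credit}
\frac Nt\ge\sum_zx_z\Pr(z\in R)\,r_z=\int_0^1\sum_{z:\,r_z>u}x_z\Pr(z\in R)\,du .
\end{equation}

For $u\in(0,1)$, let $T_u=\{z:r_z\le u\}$. Associate each non-root node with the link to its parent. The event that $z$ is the first node of $R\cap T_u$ depends only on the links of nodes up to and including $z$, and it implies that the path from $z$ to $o$ is open. The path from any later node to $o$ uses only links of that path and links of nodes after $z$.

Conditional on this event, $R$ therefore has a marked node at or after $z$ with probability $1-r_z\ge1-u$. Summing over $z$ gives
\[
\Pr(R\cap T_u\ne\emptyset)\le\frac{N}{1-u}.
\]
By Lemma~\ref{lem:cut} with $T=T_u$, the integrand in \eqref{eq:credit} is at least $a-N/(1-u)$.

There is nothing to prove if $N\ge a$. Otherwise let $d=1-N/a\in(0,1]$. With the convention $0\ln0=0$,
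\[
\frac{(1-d)a}{t}\ge\int_0^d\Big(a-\frac{N}{1-u}\Big)du=a\big[d+(1-d)\ln(1-d)\big]=a\sum_{j\ge2}\frac{d^j}{j(j-1)}\ge\frac{ad^2}{2}.
\]
Thus $2(1-d)/d^2\ge t\ge2(1-\epsilon)/\epsilon^2$. The function $(1-d)/d^2$ is strictly decreasing on $(0,1]$, so $d\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
The upper bound is Proposition~\ref{prop:upper}. By Proposition~\ref{prop:curve}, any admissible $t$ satisfies $\rho(t)\ge1-\epsilon$. Since $t=\rho/(1-\rho)^2$ is increasing in $\rho$, the lower bound follows.
\end{proof}

\subsection{Proofs for the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By Theorem~\ref{thm:ER}, $|L_z|/n\to\theta_z$ in probability. With probability tending to 1, every other piece has at most $\sqrt n$ nodes. Call a piece of that size \emph{small}.

The number of open cross links is a finite sum of binomial variables with constant means. It has bounded second moment, and it is at most $\ln n$ with probability tending to 1. A cluster with $j$ open cross links contains at most $j+1$ pieces. This proves statement 1.

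Put a flag on each test node and on each end of each open cross link. The probability that some node receives two flags is $O(1/n)$. The flags are independent of the links inside communities. By symmetry, two given nodes of a community lie in the same small piece with probability at most $\sqrt n/(n-1)$. The expected number of pairs of flags is bounded. So, with probability tending to 1, no small piece carries two flags.

On this event, a small piece that contains a test node meets no open cross link, which proves statement 2. Every small piece meets at most one open cross link, so a simple path between two giants cannot pass through it. This proves statement 3.

Conditional on the links inside communities, the touching events are independent, and $L_y$ touches $L_z$ with probability
\[
1-(1-b_{yz}/n^2)^{|L_y||L_z|}\ \longrightarrow\ 1-e^{-b_{yz}\theta_y\theta_z}=p_{yz}
\]
in probability. Conditional on their sizes, the giants are independent uniform subsets of their communities. The indicators of the test nodes therefore converge to independent Bernoulli variables with means $\theta_z$. The two facts together give the joint limit.
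\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $c=\nabla N_o(tx)$, so that
\[
c_z=\E\Big[\mathbf 1\{z\in R_o\}\exp\Big(-t\sum_{y\in R_o}x_y\Big)\Big].
\]
Each $c_z$ is positive because $H$ is connected. Also $c\cdot x>0$ because $a>0$. Take $\gamma\in(0,a)$ and $\delta\in(0,\min_zc_z)$, and put $\theta_z=\delta/c_z$ and $\bar\theta=\max_z\theta_z$.

The blueprint consists of $M$ disjoint copies of $H$ with these values of $\theta_z$. The copies of $o$ have weight 1 and all other nodes have weight 0. Set
\[
k=\big\lceil(1+\gamma)M\,(c\cdot x)/\delta\big\rceil .
\]
The integer $M$ is chosen below. All of these quantities are fixed before $n\to\infty$, and we use Lemma~\ref{lem:limit} with $K=\lceil tk\rceil$.

\emph{Static payoff.} Suppose a plan puts $m_{iz}$ seeds in community $z$ of copy $i$, with $\sum_{i,z}m_{iz}\le tk$. Let $s_{iz}=-m_{iz}\ln(1-\theta_z)$. Since $s_{iz}\le m_{iz}\theta_z/(1-\bar\theta)$,
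\[
\sum_ic\cdot s_i\le\frac{\delta tk}{1-\bar\theta}.
\]
By \eqref{eq:static}, the payoff divided by $\theta_on$ converges to $\sum_iN_o(s_i)$. Concavity gives $N_o(s_i)\le N_o(tx)+c\cdot(s_i-tx)$. The payoff depends only on the array $(m_{iz})$, and there are finitely many such arrays. Using $\delta k/M\le(1+\gamma)\,c\cdot x+\delta$, we obtain
\begin{equation}\label{eq:st}
\limsup_{n\to\infty}\frac{\St(G_n,tk)}{M\theta_on}\le N_o(tx)+t\Big[\frac{(1+\gamma)\,c\cdot x+\delta}{1-\bar\theta}-c\cdot x\Big].
\end{equation}

\emph{Adaptive payoff.} Call a community of type $z$ \emph{lit} if at least $\theta_zn/2$ of its nodes are active. The planner treats the copies in turn. In each she runs the given policy, regarding the lit communities as the active nodes of $H$. When the policy asks for $z$, she seeds the test nodes of that community in order until it is lit. She stops altogether once she has used $k$ seeds, or if the prescribed node is already active.

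By Theorem~\ref{thm:ER} and Lemma~\ref{lem:limit}, the following hold with probability tending to 1. A community is lit exactly when its giant is active. An untried test node of an unlit community is inactive. Seeding it lights nothing if it lies outside the giant. Otherwise it lights its community and all communities joined to it by chains of touching giants.

On this event, the number of lit copies of $o$ is a function of the finitely many indicators in Lemma~\ref{lem:limit} and of the policy's own randomness. To compute its limiting expectation, we may therefore replace the indicators by independent Bernoulli variables.

In this limiting model, first ignore the budget and allow infinitely many test nodes. Each copy then follows an independent run of the given policy. A request for $z$ takes a geometric number of seeds with mean $1/\theta_z$, independent of the past. The costs of the copies are thus independent and identically distributed, with mean
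\[
\sum_zx_z/\theta_z=(c\cdot x)/\delta .
\]
By the law of large numbers, we can choose $M$ so that the total cost exceeds $k$ with probability at most $\gamma$. Without the budget, the expected number of lit copies of $o$ is $Ma$. Imposing it loses at most $M\gamma$. Hence
\begin{equation}\label{eq:ad}
\liminf_{n\to\infty}\frac{\Ad(G_n,k)}{M\theta_on}\ge a-\gamma .
\end{equation}

The right-hand sides of \eqref{eq:st} and \eqref{eq:ad} do not depend on $M$. Their ratio tends to $N_o(tx)/a$ as $\gamma,\delta\to0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Let $g(y)=1-(1-y/2)^2=y-y^2/4$. On $[0,1]$ this function is increasing and 1-Lipschitz. For $y\in(0,1]$,
\begin{equation}\label{eq:inv}
\frac1{g(y)}=\frac1y+\frac1{4-y}.
\end{equation}
Define $q_0=1$ and $q_{j+1}=g(q_j)$. By \eqref{eq:inv}, $q_j$ decreases to 0 and $1/q_{j+1}-1/q_j\to1/4$. Hence $jq_j\to4$ and $q_j/q_{j-1}\to1$.

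Take integers $1\le D<J$, and let $H$ be the complete binary tree of depth $J$ with link probabilities $1/2$. For $j\le J$, the root's cluster $R_o$ contains a node of depth $j$ with probability $q_j$.

\emph{The policy.} There are stages $j=J,J-1,\dots,D$. In stage $j$, the policy visits the nodes of depth $j$ in uniformly random order. It seeds a node if that node and all its ancestors are inactive.

The root is active after stage $j$ if and only if $R_o$ contains a node of depth $j$. Indeed, a seed that activates the root by then lies in $R_o$ and has depth at least $j$. Conversely, while the root is inactive, all of $R_o$ is inactive. A node of depth $j$ in $R_o$ would then be seeded when visited. In particular, $a=q_D$.

By symmetry, all $2^j$ nodes of depth $j$ are seeded with the same probability $x_j$. When one of them is seeded, the $j$ links on its path join inactive nodes, so it activates the root with conditional probability $2^{-j}$. The probability that the root is first activated in stage $j$ is therefore $2^jx_j2^{-j}=x_j$. It follows that
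\[
x_J=q_J,\qquad x_j=q_j-q_{j+1}=q_j^2/4\quad(D\le j<J),\qquad x_j=0\quad(j<D).
\]

\emph{Independent seeding.} Seed each node of depth $j$ independently with probability $1-e^{-tx_j}$. Let $y_j$ be the probability that a given node of depth $j$ is connected to a seed in its own subtree, and put $y_{J+1}=0$. Then $N_o(tx)=y_0$ and
\[
1-y_j=e^{-tx_j}\big(1-g(y_{j+1})\big),\qquad\text{so that}\qquad y_j\le tx_j+g(y_{j+1}).
\]
Let $\kappa>0$ solve $\kappa^2+\kappa=t$, and take $D$ large enough that $\kappa q_{D-1}\le1$. I claim that
\begin{equation}\label{eq:super}
y_j\le\kappa q_{j-1}+tq_J\qquad(D\le j\le J).
\end{equation}
This holds for $j=J$, since $y_J\le tq_J$. Suppose it holds for $j+1$, where $D\le j<J$. Since $g$ is increasing and 1-Lipschitz, $g(y_{j+1})\le g(\kappa q_j)+tq_J$. Therefore
\[
y_j\le\kappa q_j+(t-\kappa^2)\frac{q_j^2}{4}+tq_J\le\kappa\Big(q_j+\frac{q_{j-1}^2}{4}\Big)+tq_J=\kappa q_{j-1}+tq_J,
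\]
which proves \eqref{eq:super}.

For $j<D$ we have $y_j=g(y_{j+1})$, so \eqref{eq:inv} gives $1/y_0\ge1/y_D+D/4$. Hence
\[
\frac{a}{N_o(tx)}\ge\frac{q_D}{\kappa q_{D-1}+tq_J}+\frac{Dq_D}{4}.
\]
Let $J\to\infty$ and then $D\to\infty$. The right-hand side tends to $(1+\kappa)/\kappa$. Finally, $\kappa/(1+\kappa)=t/(1+\kappa)^2$, so $\kappa/(1+\kappa)=\rho(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
First consider a seed in a community $z\notin T$. Given the history, its cluster is distributed as its cluster in the network of inactive nodes. This is stochastically contained in its cluster in $G_n$. By \eqref{eq:static} with one seed, it activates in expectation at most $(\theta_z\Pr(z\in R_o)+o(1))\theta_on$ nodes of community $o$. Summing over these seeds gives the second term of the bound.

Next consider any seed. Given the history, reveal its piece. If the piece has at most $\sqrt n$ nodes, it meets an open cross link with conditional probability $O(n^{-1/2})$. There are at most $k$ seeds. So, by Theorem~\ref{thm:ER}, with probability tending to 1 every seed either lies in a giant or has a cluster of at most $\sqrt n$ nodes.

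On this event and that of Lemma~\ref{lem:limit}, the seeds in the communities of $T$ activate $o(n)$ nodes outside the giants. They activate $L_o$ only if a chain of touching giants joins it to some $L_z$ with $z\in T$, where the chain is trivial if $o\in T$. The probability of such a chain tends to $\Pr(R_o\cap T\ne\emptyset)$. Since $|L_o|/n\to\theta_o$ in probability, this gives the first term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
\emph{Equal probabilities.} For a large integer $\ell$, replace each link $e$ by
\[
h_e=\lfloor-\ln(1-p_e)/p^\ell\rfloor
\]
internally disjoint paths of $\ell$ links, each link having probability $p$. Give the new nodes weight 0. The ends of $e$ are joined through these paths with probability $1-(1-p^\ell)^{h_e}$, independently across $e$. This probability tends to $p_e$ as $\ell\to\infty$.

The adaptive planner can follow an optimal policy for $G$ and ignore the new nodes. Her payoff tends to $\Ad(G,k)$, because it is a polynomial in the link probabilities.

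If a static plan seeds a new node, move that seed to the nearer end of its path. This can lose an original node only if the segment to the farther end is open, which has probability at most $p^{\ell/2}$. There are finitely many plans on the original nodes. The optimal static payoff therefore tends to $\St(G,tk)$.

Fix a large $\ell$, and attach $W$ leaves to each node of weight 1 by links of probability $p$. Now give all nodes weight 1. Seeding a leaf is worth at most one more than seeding its neighbour. Any plan or policy that seeds no leaves earns $pW$ times its earlier weighted payoff, plus a non-negative term bounded independently of $W$. Taking $W$ large proves the claim.

\emph{Degree three.} Replace each node $v$ of $G$ by a path of $\deg(v)+1$ nodes whose links have probability 1. Attach the original links of $v$ to the first $\deg(v)$ nodes, one to each. If $v$ has weight 1, extend the path at its last node by $W$ further nodes, again with links of probability 1. Give all nodes weight 1.

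Each path is activated as a whole, and seeding any of its nodes is equivalent to seeding $v$. Both optimal payoffs equal $W$ times their original values, plus a term bounded independently of $W$. Taking $W$ large completes the proof.
\end{proof}

\end{document}
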